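\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand\se{\subseteq}
\newcommand\sm{\setminus}
\newcommand\nto{\nrightarrow}

\begin{document}

\title{The minimum degree of minimal Ramsey graphs for cliques\\ is quadratic for every number of colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $s_q(H)$ be the smallest minimum degree of a graph that is minimal with the property that each $q$-colouring of its edges has a monochromatic copy of $H$. Burr, Erd\H{o}s and Lov\'asz showed in 1976 that $s_2(K_k)=(k-1)^2$. We determine the order of magnitude for every fixed number of colours, proving that $s_q(K_k)=\Theta(k^2)$. More precisely, $s_q(K_k)\le Cq^2k^2$ whenever $k\ge C(\log q)^3$. For cliques of different orders, the answer is the product of the two largest orders, up to a factor depending only on $q$.

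We also address two problems of Clemens, Liebenau and Reding on graphs that extend a clique.
\begin{itemize}
\item For the clique with a pendant edge we show that $s_3(K_k\cdot K_2)=(k-1)^2$, and that $s_q(K_k\cdot K_2)=\Theta(k^2)$ for every fixed $q\ge3$. For two colours the value is known to be $k-1$.
\item The largest connected graph $H$ for which $K_k$ is Ramsey equivalent to the disjoint union $K_k+H$ has $k^{2+o(1)}$ vertices, and so does the largest star with this property. The earlier bounds were linear and exponential in $k$.
\end{itemize}
\end{abstract}

\section{Introduction}

We write $G\to(H)_q$, and call $G$ {\em $q$-Ramsey for $H$}, if the edges of $G$ cannot be coloured with $q$ colours without creating a monochromatic copy of $H$. Let $\cM_q(H)$ be the set of graphs that have this property while none of their proper subgraphs does. Burr, Erd\H{o}s and Lov\'asz~\cite{bel} asked how small a degree can be in such a graph. That is, they studied, for $q=2$, the parameter
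\[ s_q(H)=\min\{\delta(G): G\in\cM_q(H)\}. \]
They proved that $s_2(K_k)=(k-1)^2$, although every graph in $\cM_2(K_k)$ has exponentially many vertices.

The extension of this theorem to more colours has received much attention. Fox, Grinshpun, Liebenau, Person and Szab\'o~\cite{fglps2016} showed that for fixed $k$ the function $s_q(K_k)$ is quadratic in $q$ up to logarithmic factors, and Guo and Warnke~\cite{gw} found the order of $s_q(K_3)$. In the original setting, where $q$ is fixed and $k$ grows, H\`an, R\"odl and Szab\'o~\cite{hrs} proved that
\[ s_q(K_k)=O\big(q^3(\log q)^3\,k^2(\log k)^2\big)\qquad\text{for } k^2>q. \]
Further constructions are due to Bamberg, Bishnoi and Lesgourgues~\cite{bbl} and to Attwa, Mattheus, Szab\'o and Verstraete~\cite{amsv}. They are better when $q$ is large in terms of $k$, but give no improvement for fixed $q$. From below, $s_q(K_k)=\Omega(qk^2)$ by work of Dam\'asdi et al.~\cite{dkmtwz} and Tran~\cite{tran}. These bounds leave a gap of order $(\log k)^2$ already for three colours. Our main result closes it.

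\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that $s_q(K_k)\le Cq^2k^2$ for all $q\ge2$ and $k\ge C(\log q)^3$. In particular, $s_q(K_k)=\Theta(k^2)$ for every fixed $q\ge 2$.
\end{theorem}

The factor $(\log k)^2$ has a concrete source. Following Dudek and R\"odl~\cite{dr}, the constructions above place random complete $k$-partite graphs on the lines of a finite geometry. A random set needs about $k\log k$ elements to meet all $k$ parts, and the number of points is at least of the order of the square of the length of a line. We replace the $k$-partite graph by a $K_{k+1}$-free graph in which $O(k)$ random vertices almost always contain a copy of $K_k$. This graph is built recursively, and each level compensates for a failure on the level below at a small cost.

The method also applies to cliques of different orders. Define $s(K_{t_1},\ldots,K_{t_q})$ in the same way, for graphs in which every $q$-colouring has a copy of $K_{t_i}$ in colour $i$ for some $i$. The full result of~\cite{bel} is that $s(K_{t_1},K_{t_2})=(t_1-1)(t_2-1)$. For more colours, Boyadzhiyska and Lesgourgues~\cite{bles} gave an upper bound that is polynomial in $q$ and $t_1$. We show that the two-colour formula remains correct up to a constant factor.

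\begin{theorem}\label{thm:asym}
For every $q\ge2$ there is a constant $C_q$ such that, for all $t_1\ge\ldots\ge t_q\ge3$,
\[ (t_1-1)(t_2-1)\le s(K_{t_1},\ldots,K_{t_q})\le C_q\,t_1t_2 . \]
\end{theorem}

Next, let $K_k\cdot K_2$ be the clique $K_k$ with one pendant edge. Fox et al.~\cite{fglps2014} showed that $s_2(K_k\cdot K_2)=k-1$, so for two colours the extra edge lowers the parameter from quadratic to linear. Clemens, Liebenau and Reding~\cite[Problem 5.1]{clr} asked for the value of $s_q(K_k\cdot K_2)$ when $q\ge3$. In particular, they asked whether it is at most $s_q(K_k)$, and how small the ratio of the two can be.

\begin{theorem}\label{thm:pendant}
Let $k\ge3$. Then $s_3(K_k\cdot K_2)=(k-1)^2$, and for every $q\ge4$,
\[ s_{\lfloor q/2\rfloor}(K_k)\le s_q(K_k\cdot K_2)\le s_{q-1}(K_k). \]
\end{theorem}

Since $s_q(K_k)$ is increasing in $q$~\cite{fglps2016}, the inequality they asked about is true. By Theorem~\ref{thm:main}, the ratio stays bounded away from zero for every fixed $q\ge3$. The drop to a linear function thus occurs for two colours only.

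Finally, we consider adding a disjoint graph to a clique. Two graphs $H$ and $H'$ are {\em Ramsey equivalent} if $\cM_2(H)=\cM_2(H')$, a notion due to Szab\'o, Zumstein and Z\"urcher~\cite{szz}. Bloom and Liebenau~\cite{bl} proved that $K_k$ is Ramsey equivalent to the disjoint union $K_k+K_{k-1}$ for $k\ge4$. Fox et al.~\cite{fglps2014} asked for the largest star that can be added to $K_k$ in this way, and the question is extended to all connected graphs in~\cite[Question 5.5]{clr}. The bounds given there on the number of vertices are $k-1$ from below and an exponential function of $k$ from above. We determine both quantities up to a polylogarithmic factor. Let $S_t$ be the star on $t$ vertices.

\begin{theorem}\label{thm:equiv}
There is a constant $c>0$ such that the following hold for all sufficiently large~$k$.
\begin{enumerate}
\item[(i)] If $t\le ck^2/(\log k)^3$, then $K_k$ and $K_k+S_t$ are Ramsey equivalent.
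\item[(ii)] If $H$ is connected and has more than $4k^2$ vertices, then $K_k$ and $K_k+H$ are not Ramsey equivalent.
\end{enumerate}
\end{theorem}

Section~\ref{sec:prelim} contains the notation, the reduction to colour patterns and the results we quote. Theorems~\ref{thm:main} and~\ref{thm:asym} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:pendant} in Section~\ref{sec:pendant}, and Theorem~\ref{thm:equiv} in Section~\ref{sec:equiv}. These three sections can be read independently. We end with some open problems.

\section{Preliminaries}\label{sec:prelim}

{\bf Notation.}
We write $[q]=\{1,\ldots,q\}$, and $v(G)$ for the number of vertices of $G$. Logarithms are natural. Two disjoint vertex sets are {\em completely joined} if all pairs between them are edges. An edge-colouring is {\em $H$-free} if it has no monochromatic copy of $H$.

\bigskip
\noindent
{\bf Colour patterns.}
A {\em colour pattern} on a set $V$ is a sequence $G_1,\ldots,G_q$ of edge-disjoint graphs with vertex set $V$. For positive integers $k_1,\ldots,k_q$, let $P(k_1,\ldots,k_q)$ be the smallest size of a set $V$ that carries a colour pattern such that
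\begin{enumerate}
\item[(P1)] $G_i$ is $K_{k_i+1}$-free for every $i\in[q]$, and
\item[(P2)] for every partition $V=A_1\cup\ldots\cup A_q$ there is an $i\in[q]$ with $K_{k_i}\se G_i[A_i]$.
\end{enumerate}
Parts of partitions may be empty. The following reduction is proved with signal senders. For $k_1=\ldots=k_q$ it is Theorem~1.5 of~\cite{fglps2016}. The general case, which we need only for Theorem~\ref{thm:asym}, is from~\cite{bles}.

\begin{theorem}[\cite{bles,fglps2016}]\label{thm:reduction}
For all $q,k_1,\ldots,k_q\ge2$ we have $s(K_{k_1+1},\ldots,K_{k_q+1})=P(k_1,\ldots,k_q)$.
\end{theorem}

Our lower bounds use a refinement of the inequality $P(a,b)\ge ab$ from~\cite{bel}. Given a colour pattern $G_1,G_2$ on $V$, call a pair $(a,b)$ of positive integers {\em forced} if every partition $V=A_1\cup A_2$ satisfies $K_a\se G_1[A_1]$ or $K_b\se G_2[A_2]$.

\begin{lemma}\label{lem:area}
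For any colour pattern $G_1,G_2$ on $V$, at most $|V|$ pairs are forced.
\end{lemma}
\begin{proof}
We use induction on $|V|$. If $V$ is empty, then no pair is forced. Otherwise let $Q$ be a largest clique of $G_1$. The partition with $A_2=\emptyset$ shows that at most $|Q|$ pairs of the form $(a,1)$ are forced. The set $Q$ is independent in $G_2$, so adding it to $A_2$ raises the clique number of $G_2[A_2]$ by at most one. Hence, if $(a,b)$ is forced and $b\ge2$, then $(a,b-1)$ is forced on $V\sm Q$. By induction there are at most $|V|-|Q|$ such pairs.
\end{proof}

\noindent
{\bf Further tools.}
A set $U\se\mathbb F_p^2$ {\em determines} a direction if some line in that direction contains two points of $U$. We use Sz\H{o}nyi's extension of a theorem of R\'edei and Megyesi.

\begin{theorem}[Theorem 5.2 in \cite{szonyi}]\label{thm:directions}
Let $p$ be a prime. A set $U\se\mathbb F_p^2$ with $1<|U|\le p$ either lies on a line or determines at least $(|U|+3)/2$ directions.
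\end{theorem}

We also need the Lov\'asz Local Lemma in the following form.

\begin{lemma}\label{lem:lll}
Let $(f(u))_{u\in V}$ be independent random variables. Consider finitely many events $A$, each determined by the variables indexed by a nonempty set $U(A)\se V$. If
\[ \sum_{A:\,u\in U(A)}2^{|U(A)|}\Pr(A)\le\tfrac12\qquad\text{for every }u\in V, \]
then with positive probability none of the events occurs.
\end{lemma}

This follows from~\cite[Lemma 5.1.1]{as} with $x_A=2^{|U(A)|}\Pr(A)$, because the product of $1-x_B$ over all $B$ with $U(B)\cap U(A)\ne\emptyset$ is at least $2^{-|U(A)|}$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:asym}}\label{sec:main}

We first construct the gadget graphs that will be placed on the lines of an affine plane.

\begin{lemma}\label{lem:gadget}
There are positive integers $D$ and $k_*$ such that the following holds for every $k\ge k_*$. There exist a $K_{k+1}$-free graph $R_k$ and a probability distribution $\mu_k$ on $V(R_k)$ such that $Dk$ vertices drawn independently from $\mu_k$ contain a copy of $K_k$ with probability at least $1-\exp(-k^{1/3})$.
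\end{lemma}

It is convenient to work with weights. Let $R$ be a graph with a weight function $w:V(R)\to(0,\infty)$. A {\em sample} of $R$ is a random set that contains each vertex $u$ independently with probability $1-e^{-w(u)}$. We call $R$ a {\em $(k,W,\eps)$-reservoir} if
\begin{enumerate}
\item[(R1)] $R$ is $K_{k+1}$-free,
\item[(R2)] the total weight of $R$ is at most $W$, and
\item[(R3)] a sample of $R$ contains a copy of $K_k$ with probability at least $1-\eps$.
\end{enumerate}
Doubling all weights gives a $(k,2W,\eps^2)$-reservoir, since the new sample is the union of two independent old ones. However, this doubles the ratio $W/k$. The next lemma is the key step. It nearly squares $\eps$ while hardly changing the ratio, so it can be iterated, as in the concatenation of error-correcting codes.

\begin{lemma}\label{lem:step}
Let $g\ge2$ be an integer and let $M=g^{g^2+1}$. If there is a $(k,W,\eps)$-reservoir, then there is a $\big((M+g-1)k,\ (1+4/g)MW,\ (gM\eps)^2\big)$-reservoir.
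\end{lemma}

\begin{proof}
Let $R$ be the given reservoir, with weights $w$. Call the elements of the grid $[g]^{g^2}$ {\em points}. A {\em line} is a set of $g$ points that agree outside one fixed coordinate. There are $M/g$ points and $M$ lines, and two lines share at most one point. Moreover, any set of pairwise collinear points lies on a single line.

The new graph $R'$ consists of the following disjoint {\em pieces}.
\begin{enumerate}
\item[(i)] For every point $x$, take a copy $A_x$ of $R$ with doubled weights.
\item[(ii)] For every line $\ell$, take a graph $B_\ell$ on a copy of $V(R)\times\ell$, in which $(u,x)$ and $(u',x')$ are adjacent if and only if $uu'\in E(R)$. The vertex $(u,x)$ has weight $w(u)/(g-1)$.
\end{enumerate}
Add all edges between distinct pieces, with two exceptions.
\begin{enumerate}
\item[(iii)] If the points $x$ and $y$ are not collinear, then there are no edges between $A_x$ and $A_y$.
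\item[(iv)] If $x\in\ell$, then there are no edges between $A_x$ and the vertices $(u,x)$ of $B_\ell$.
\end{enumerate}

To check (R1), let $Q$ be a clique of $R'$. It has at most $k$ vertices in each piece, so it suffices to show that it meets at most $M+g-1$ pieces. By (iii), the points $x$ with $Q\cap A_x\neq\emptyset$ lie on one line. If there are at most $g-1$ of them, then we are done. Otherwise they form a whole line $\ell$. Then $Q$ misses $B_\ell$ by (iv), and we are done again.

For (R2), the total weight is at most
\[ \frac Mg\cdot2W+M\cdot\frac{g}{g-1}W\le(1+4/g)MW. \]

For (R3), take a sample of $R'$. Call a point $x$ {\em bad} if the sample has no $K_k$ in $A_x$. This happens with probability at most $\eps^2$. Call a line $\ell$ {\em bad} if, for some $x\in\ell$, the sample has no $K_k$ in the subset $V(R)\times(\ell\sm\{x\})$ of $B_\ell$. The sampled vertices of this subset project onto a set that is distributed as a sample of $R$. So each line is bad with probability at most $g\eps$, independently of the other lines. The probability that there is a bad point or that there are two bad lines is therefore at most
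\[ \frac Mg\eps^2+\binom M2(g\eps)^2\le(gM\eps)^2. \]
Suppose that neither happens. Let $\ell$ be the bad line, or any line if none is bad. For each $x\in\ell$ choose a sampled $K_k$ in $A_x$. Each line $\ell'\ne\ell$ is not bad and shares at most one point with $\ell$, so we can choose a sampled $K_k$ in the subset $V(R)\times(\ell'\sm\ell)$ of $B_{\ell'}$. Neither (iii) nor (iv) applies to any pair of chosen vertices. Hence they form a clique of order $(g+M-1)k$.
\end{proof}

We now iterate. To obtain every large value of $k$ and the stated probability, we finish with one step based on the shift graph, which Alon~\cite{alon} used to show that maximum independent sets can be hard to hit.

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
For $j\ge0$ let $g_j=(j+2)^2$ and $M_j=g_j^{g_j^2+1}$. Since $\log(g_jM_j)=O((j+2)^5)$, the constants
\[ a=1+\sum_{j\ge0}2^{-j}\log(g_jM_j)\qquad\text{and}\qquad C_0=a\prod_{j\ge0}(1+4/g_j) \]
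are finite. A single vertex of weight $a$ is a $(1,a,e^{-a})$-reservoir. Starting from it, apply Lemma~\ref{lem:step} with $g_0,g_1,\ldots$ in turn. After $j\ge 1$ steps we have a $(\kappa_j,W_j,\eps_j)$-reservoir with $W_j\le C_0\kappa_j$ and $\log\kappa_j=O(j^6)$. The recursion $\eps_{j+1}=(g_jM_j\eps_j)^2$ gives
\[ 2^{-j}\log(1/\eps_j)=a-\sum_{i<j}2^{-i}\log(g_iM_i)\ge1 . \]

Let $k$ be large, and let $j$ be minimal with $2^j\ge2\log k$. We obtain a $(\kappa,C_0\kappa,k^{-2})$-reservoir $R$, where $\log\kappa=O((\log\log k)^6)$ and so $\kappa=k^{o(1)}$. Set $m=\lfloor\sqrt{k/\kappa}\rfloor=k^{1/2-o(1)}$. For each ordered pair $(x,y)$ of distinct elements of $[2m]$ take a copy $R_{xy}$ of $R$. Completely join two copies $R_{xy}$ and $R_{x'y'}$ unless $y=x'$ or $y'=x$. Finally, add $k-m^2\kappa$ vertices of weight $2k^{1/3}$, each adjacent to all other vertices. Call the resulting graph $R_k$.

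Among the copies $R_{xy}$ met by a clique, no element of $[2m]$ occurs both as a first and as a second index. So a clique meets at most $m^2$ copies, and $R_k$ is $K_{k+1}$-free. As $k-m^2\kappa\le(2m+1)\kappa=k^{1/2+o(1)}$, the total weight $W$ of $R_k$ is at most $(4C_0+1)k$.

Take a sample of $R_k$, and say that $R_{xy}$ {\em fails} if the sample has no $K_\kappa$ in it. Suppose that at most $m$ copies fail. Choose $T\se[2m]$ of size $m$ containing their second indices. The $m^2$ copies $R_{xy}$ with $x\in T$ and $y\notin T$ do not fail, and any two of them are completely joined. If the sample also contains all the added vertices, then it contains a copy of $K_k$. There are at most $4k$ copies, so the probability that the sample has no $K_k$ is at most
\[ (4k\cdot k^{-2})^{m+1}+k\exp(-2k^{1/3})\le\tfrac12\exp(-k^{1/3}). \]

Let $\mu_k(u)=w(u)/W$ and $D=\lceil 8C_0+2\rceil$. Draw $u_1,u_2,\ldots$ independently from $\mu_k$, and let $N$ be an independent Poisson variable with mean $W$. Then $\{u_1,\ldots,u_N\}$ is distributed as a sample of $R_k$, and $\Pr(N\le Dk)\ge1/2$ by Markov's inequality. If $\{u_1,\ldots,u_{Dk}\}$ has no $K_k$ and $N\le Dk$, then the sample has no $K_k$. The first two events are independent, so the first has probability at most $\exp(-k^{1/3})$.
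\end{proof}

Next we build the colour pattern. Set $K(q)=\max\{k_*,\,(8D\log(eq))^3\}$.

\begin{lemma}\label{lem:plane}
If $q\ge 2$ and $k_1\ge\ldots\ge k_q\ge K(q)$, then $P(k_1,\ldots,k_q)\le16D^2q^2k_1^2$.
\end{lemma}

\begin{proof}
Choose a prime $p$ with $2Dqk_1\le p\le4Dqk_1$, and let $V=\mathbb F_p^2$. Assign $\lceil k_i/2\rceil$ of the $p+1$ directions to each colour $i$, using no direction twice. For each line $\ell$ whose direction has colour $i$ and each $x\in\ell$, draw a vertex $\phi_\ell(x)$ of $R_{k_i}$ from $\mu_{k_i}$. All these choices are independent. Join $x,y\in\ell$ in $G_i$ if $\phi_\ell(x)$ and $\phi_\ell(y)$ are adjacent in $R_{k_i}$. Since two points lie on only one line, $G_1,\ldots,G_q$ is a colour pattern.

Suppose that $U$ is a clique of order $k_i+1$ in $G_i$. It determines at most $\lceil k_i/2\rceil<(|U|+3)/2$ directions, so by Theorem~\ref{thm:directions} it lies on a line $\ell$. Then $\phi_\ell(U)$ is a clique of order $k_i+1$ in $R_{k_i}$, which is impossible. Thus (P1) holds for every outcome.

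Now fix $i\in[q]$ and a set $S\se V$ of size $s=\lceil p^2/q\rceil$, and note that $s\ge2Dk_ip$. On every line $\ell$ of colour $i$, choose as many disjoint subsets of $S\cap\ell$ of size $Dk_i$ as possible. Each direction contributes at least $s/(Dk_i)-p\ge s/(2Dk_i)$ subsets, so there are at least $s/(4D)$ in total. Distinct subsets involve distinct variables $\phi_\ell(x)$. By Lemma~\ref{lem:gadget},
\[ \Pr\big(K_{k_i}\not\se G_i[S]\big)\le\exp\Big(-\frac{s\,k_i^{1/3}}{4D}\Big)\le(eq)^{-2s}. \]
There are at most $q\binom{p^2}{s}\le q(eq)^s$ pairs $(i,S)$. Hence, for some outcome, every set of size $s$ contains a copy of $K_{k_i}$ in $G_i$ for every $i$. Applying this to a largest part of a partition gives (P2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $C$ is large enough, then $k\ge C(\log q)^3$ implies $k-1\ge K(q)$. The upper bound follows from Theorem~\ref{thm:reduction} and Lemma~\ref{lem:plane}.

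For the lower bound, take a pattern satisfying (P2) and consider only partitions with $A_3=\ldots=A_q=\emptyset$. Then all pairs in $[k_1]\times[k_2]$ are forced for $G_1,G_2$. By Lemma~\ref{lem:area},
\begin{equation}\label{eq:lower}
P(k_1,\ldots,k_q)\ge k_1k_2 .
\end{equation}
In particular, $s_q(K_k)\ge(k-1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
By Theorem~\ref{thm:reduction} and~\eqref{eq:lower}, it remains to show that $P(k_1,\ldots,k_q)\le C_qk_1k_2$ for $k_1\ge\ldots\ge k_q$.

The function $P$ is subadditive in each argument. Indeed, given patterns for two tuples that agree outside position $i$, take their disjoint union and completely join the two ground sets in $G_i$. The result satisfies (P1) and (P2) with the two $i$-th entries added. Appending an empty graph to a pattern shows that $P(k_1,\ldots,k_{q-1},1)\le P(k_1,\ldots,k_{q-1})$. Therefore
\begin{equation}\label{eq:product}
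P(k_1,\ldots,k_q)\le k_q\,P(k_1,\ldots,k_{q-1}).
\end{equation}

We use induction on $q$. As $P(k_1)=k_1$, inequality~\eqref{eq:product} settles the case $q=2$. Let $q\ge3$. If $k_q<K(q)$, then~\eqref{eq:product} gives the bound $K(q)C_{q-1}k_1k_2$. Otherwise write $k_1$ as a sum of $\lfloor k_1/k_2\rfloor$ integers between $k_2$ and $2k_2$. Subadditivity and Lemma~\ref{lem:plane} give
\[ P(k_1,\ldots,k_q)\le\frac{k_1}{k_2}\cdot16D^2q^2(2k_2)^2=64D^2q^2k_1k_2 .\qedhere \]
\end{proof}

\section{Proof of Theorem \ref{thm:pendant}}\label{sec:pendant}

Fix $k,q\ge3$. A colouring is $(K_k\cdot K_2)$-free precisely when each monochromatic $K_k$ is a connected component of its colour class. Call such a colouring {\em reduced} if its monochromatic copies of $K_k$ are pairwise vertex-disjoint. The next lemma adapts a two-colour recolouring idea from~\cite{fglps2014}.

\begin{lemma}\label{lem:reduced}
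If $G\nto(K_k\cdot K_2)_q$, then $G$ has a reduced $q$-colouring.
\end{lemma}

\begin{proof}
Choose a $(K_k\cdot K_2)$-free colouring with as few monochromatic copies of $K_k$ as possible. Suppose that two copies meet. They have different colours, say red and blue. Consider the bipartite graph whose vertices are the red and the blue copies of $K_k$, two copies being adjacent if they meet. Adjacent copies share exactly one vertex.

This bipartite graph contains a cycle or a path between two leaves. Denote it by $Q_1,\ldots,Q_r$, where $r\ge2$, and let $x_i$ be the common vertex of $Q_i$ and $Q_{i+1}$. For a cycle, indices are taken modulo $r$. For a path, choose $x_0\in V(Q_1)\sm\{x_1\}$ and $x_r\in V(Q_r)\sm\{x_{r-1}\}$. These two vertices lie in no further red or blue copy. Now exchange red and blue on all the edges $x_{i-1}x_i\in E(Q_i)$. This destroys every $Q_i$.

The new red edges form a matching. Each of them has exactly one endpoint in some red $Q_j$, so it joins two distinct components of the old red graph. Hence no new red edge lies in a red triangle, and no red $K_k$ is created. Moreover, each endpoint of a new red edge lies either in a destroyed red copy of $K_k$ or in no red copy at all. So the remaining red copies are still components. The same holds for blue, which contradicts the choice of the colouring.
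\end{proof}

Since $s_2(K_k)=(k-1)^2$, Theorem~\ref{thm:pendant} follows from the next two claims.

\begin{claim}
$s_q(K_k\cdot K_2)\le s_{q-1}(K_k)$.
\end{claim}

\begin{proof}
By~\cite[Theorem 1.9]{clr} there is a graph $F$ with $F\to(K_k)_q$ and $F\nto(K_k\cdot K_2)_q$. Let $J\in\cM_{q-1}(K_k)$ have a vertex $z$ of degree $s_{q-1}(K_k)$. By a theorem of Erd\H{o}s and Hajnal~\cite{eh}, there is a $(v(J)-1)$-uniform hypergraph with girth at least $4$ and chromatic number greater than $q\,v(F)$. Place a copy of $J-z$ on each hyperedge, and call the resulting graph $B$. These copies are edge-disjoint and each $K_k$ in $B$ lies in one of them. Thus $B\nto(K_k)_{q-1}$.

Let $G_0$ be the Cartesian product of $F$ and $B$, that is, the union of the fibres $F\times\{b\}$ and $\{x\}\times B$ for $b\in V(B)$ and $x\in V(F)$. For every $x\in V(F)$ and every hyperedge $e$, add a new vertex that extends the copy of $J-z$ on $\{x\}\times e$ to a copy of $J$. Call the resulting graph $G$.

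We first show that $G_0\nto(K_k\cdot K_2)_q$. Fix a reduced colouring of $F$ and use it on every fibre $F\times\{b\}$. Give each fibre $\{x\}\times B$ a $K_k$-free colouring that avoids the colour of the monochromatic $K_k$ of $F$ containing $x$, if there is one. Every clique of $G_0$ lies in a fibre, so this colouring is $(K_k\cdot K_2)$-free.

We next show that $G\to(K_k\cdot K_2)_q$. Otherwise $G$ has a reduced colouring by Lemma~\ref{lem:reduced}. For each $b\in V(B)$ choose a pair $(x,i)$ such that $(x,b)$ lies in a copy of $K_k$ of colour $i$ inside $F\times\{b\}$. The same pair $(x,i)$ is chosen for all vertices of some hyperedge $e$. No edge of the corresponding copy of $J$ has colour $i$, as it would be pendant to one of these cliques. So this copy of $J$ contains a monochromatic $K_k$ of another colour. This $K_k$ meets one of the cliques of colour $i$, a contradiction.

Thus $G$ contains a member of $\cM_q(K_k\cdot K_2)$, and this member uses one of the new vertices. These have degree $s_{q-1}(K_k)$ in $G$.
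\end{proof}

\begin{claim}
Let $z$ be a vertex of a graph $G\in\cM_q(K_k\cdot K_2)$. Then $\deg(z)\ge(k-1)^2$ if $q=3$, and $\deg(z)\ge s_{\lfloor q/2\rfloor}(K_k)$ if $q\ge4$.
\end{claim}

\begin{proof}
Take a reduced colouring of $G-z$, and let $G_1,\ldots,G_q$ be its colour classes restricted to $N(z)$. Partition $N(z)$ into sets $V_1,\ldots,V_q$ so that every neighbour of $z$ lying in a $K_k$ of colour $i$ belongs to $V_i$. Then the following holds.
\begin{itemize}
\item[$(*)$] If $N(z)=A_1\cup\ldots\cup A_q$ is a partition with $A_i\cap V_i=\emptyset$ for all $i$, then $K_{k-1}\se G_i[A_i]$ for some $i$.
\end{itemize}
Indeed, otherwise we could give colour $i$ to the edges from $z$ to $A_i$. This would create no monochromatic $K_k$ and would attach no pendant edge of the same colour to an existing one.

Let $q\ge4$ and suppose that $\deg(z)<s_{\lfloor q/2\rfloor}(K_k)$. Choose disjoint sets $I,I'\se[q]$ of size $\lfloor q/2\rfloor$, and let $X=\bigcup_{i\in I}V_i$. The graphs $G_i[X]$ with $i\in I'$ are $K_k$-free. By Theorem~\ref{thm:reduction} we can partition $X$ into sets $A_i$, $i\in I'$, with $K_{k-1}\not\se G_i[A_i]$. In the same way we partition $N(z)\sm X$ using the colours in $I$. This contradicts $(*)$.

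Now let $q=3$, and take indices modulo $3$. Consider $(a_1,a_2,a_3)\in[k-1]^3$. We claim that for some $i$ the pair $(a_{i+1},\,k-a_{i+2})$ is forced for the pattern $G_{i+1}[V_i],G_{i+2}[V_i]$. If not, split each $V_i$ between $A_{i+1}$ and $A_{i+2}$ by a partition showing that its pair is not forced. Then a clique of $G_j[A_j]$ has at most $a_j-1$ vertices in $V_{j-1}$ and at most $k-a_j-1$ vertices in $V_{j-2}$. It has at most $k-2$ vertices in total, contrary to $(*)$.

Each forced pair accounts for at most $k-1$ triples. By Lemma~\ref{lem:area},
\[ (k-1)^3\le(k-1)(|V_1|+|V_2|+|V_3|)=(k-1)\deg(z).\qedhere \]
\end{proof}

\section{Ramsey equivalence results}\label{sec:equiv}

We begin with the non-equivalence statement of Theorem~\ref{thm:equiv}.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}\,(ii)]
Let $M=4k^2$ and $r=2^{\binom{2M}{2}}$. By a theorem of Ne\v{s}et\v{r}il and R\"odl~\cite{nr} there is a $K_k$-free graph $B$ with $B\to(K_{k-1})_r$. Obtain $G$ by replacing each vertex $b$ of $B$ by a clique on $\{b\}\times[M]$, called a {\em block}, and completely joining the blocks of adjacent vertices. If the edges inside the blocks are red and all others are blue, then there is no red $H$ and no blue $K_k$. Hence $G\nto(K_k+H)_2$.

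Suppose that $G$ has a $K_k$-free colouring. Order $V(B)$, and colour each edge of $B$ by the colouring induced on its two blocks, taken in this order. This uses at most $r$ colours. We obtain pairwise adjacent blocks, numbered $1,\ldots,k-1$, such that for $i<j$ the colour $\gamma(x,y)$ of the edge between $(i,x)$ and $(j,y)$ depends only on the ordered pair $(x,y)$. By symmetry we may assume that $\gamma(y,y)$ is blue for all $y$ in a set $Y\se[M]$ of size $2k^2$.

For $y\in Y$ let $N_y=\{x\in Y:\gamma(x,y)\text{ is blue}\}$. A blue edge inside $\{1\}\times N_y$ would form a blue $K_k$ together with $(2,y),\ldots,(k-1,y)$. So $\{1\}\times N_y$ is a red clique, and $|N_y|\le k-1$. Join distinct $x,y\in Y$ if $\gamma(x,y)$ or $\gamma(y,x)$ is blue. This graph has average degree at most $2k-2$, so by Tur\'an's theorem it has an independent set $\{y_1,\ldots,y_k\}$. The first block has no blue $K_k$, so we may assume that the edge between $(1,y_1)$ and $(1,y_k)$ is red. Then $(1,y_k)$ and the vertices $(i,y_i)$, $i\in[k-1]$, form a red $K_k$. This contradiction shows that $G\to(K_k)_2$.
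\end{proof}

The equivalence statement rests on a recolouring lemma.

\begin{lemma}\label{lem:recolour}
There is a constant $c'>0$ such that the following holds for all large $k$. Let $G$ be the edge-disjoint union of a graph $R$ of maximum degree at most $c'k^2/(\log k)^3$ and a $K_k$-free graph $B$. Then $G$ has a colouring with no red $K_{k-3}$ and no blue $K_k$.
\end{lemma}

\begin{proof}
Set
\[ L=\lceil300\log k\rceil,\qquad n=\lfloor k/(10L)\rfloor,\qquad \Delta=\lfloor10^{-6}n^2/L\rfloor . \]
If $c'$ is small enough, then $R$ has maximum degree at most $\Delta$. Fix a bipartite graph $\Gamma$ with classes $X$ and $Y$ of size $n$ such that
\begin{enumerate}
\item[($\Gamma$1)] all degrees lie between $n/200$ and $n/50$;
\item[($\Gamma$2)] for each set of $L$ vertices in one class, fewer than $L$ vertices have at least $L/2$ neighbours in that set; and
\item[($\Gamma$3)] there is no induced matching with $L$ edges.
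\end{enumerate}
A random bipartite graph with edge probability $1/100$ has these properties with probability tending to $1$. For ($\Gamma$1) this follows from Chernoff's inequality. The other two fail with probability at most $2n^{2L}(2^L10^{-L})^L$ and $n^{2L}\,0.99^{L(L-1)}$, respectively. Let $m\ge n^2/200$ be the number of edges of $\Gamma$. Call two edges of $\Gamma$ {\em far} if they are disjoint and no edge of $\Gamma$ joins them.

We will give each vertex $u$ of $G$ a {\em label} $f(u)\in E(\Gamma)$ and then colour $G$ as follows. An edge of $B$ is blue if the labels of its endpoints share a vertex. An edge of $R$ is blue if the labels of its endpoints are far. All other edges are red.

To control red cliques, define an {\em obstruction} to be an injective map $\phi:U\to E(\Gamma)$, where $\emptyset\ne U\se V(G)$, such that
\begin{enumerate}
\item[(O1)] the edges in $\phi(U)$ form a connected graph $\Phi$ with minimum degree at least $2L$, and in one of the two classes all degrees of $\Phi$ are at most $4L$;
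\item[(O2)] if $u\ne u'$ and the edges $\phi(u)$ and $\phi(u')$ share a vertex, then $uu'\in E(R)$; and
\item[(O3)] if $u,u'\in U$ and $uu'\in E(R)$, then $\phi(u)$ and $\phi(u')$ are not far.
\end{enumerate}

\begin{claim}\label{cl:count}
For every $u_0\in V(G)$ and $j\ge1$ there are at most $(200L\Delta)^j$ obstructions with $u_0\in U$ and $|U|=j$.
\end{claim}

\begin{proof}
At the cost of a factor $2$, assume that the class in (O1) is $X$. Given an obstruction, choose $U_0\se U$ with $u_0\in U_0$ such that $\phi(U_0)$ is a spanning tree of $\Phi$. Then $i=|U_0|\le j/L$ by (O1), and $R[U_0]$ is connected by (O2). At most $(e\Delta)^i$ connected sets of size $i$ in $R$ contain $u_0$. So the number of choices for $U_0$ and $\phi|_{U_0}$ is at most
\[ \sum_{1\le i\le j/L}(e\Delta m)^i\le j\,k^{4j/L}\le4^j . \]

Fix such a choice. For $u\in V(G)\sm U_0$ let $\Lambda(u)$ be the image under $\phi$ of the set of $R$-neighbours of $u$ in $U_0$. We define a set $T(u)\se V(\Gamma)$ of size at most $4L^2$, depending only on $\Lambda(u)$, which contains an endpoint of $\phi(u)$ whenever $u\in U$. Write $\phi(u)=xy$ in that case, with $x\in X$ and $y\in Y$.

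Suppose first that $\Lambda(u)$ contains a matching $x_1y_1,\ldots,x_Ly_L$. Fix one, and let $T(u)$ consist of the vertices with at least $L/2$ neighbours among its endpoints. Then $|T(u)|<2L$ by ($\Gamma$2). By (O3), for each $h\in[L]$ one of $xy_h$ and $x_hy$ is an edge of $\Gamma$. Hence $x$ or $y$ lies in $T(u)$.

Otherwise, by K\H{o}nig's theorem, $\Lambda(u)$ has a vertex cover of size less than $L$. Let $T(u)$ be the set of endpoints of $\Lambda(u)$ in $Y$. Each vertex of $X$ lies in at most $4L$ edges of $\Lambda(u)$, so $|T(u)|\le4L^2$. The spanning tree has an edge at $y$, so $y\in T(u)$ by (O2).

For each $u\in U\sm U_0$, record an endpoint of $\phi(u)$ that lies in $T(u)$. Also record a vertex $u'\in U_0$ such that $\phi(u')$ contains the other endpoint. As $\Gamma$ is bipartite, these data determine $\phi(u)$. By (O2), $(u',u)$ is one of at most $i\Delta$ pairs. So the number of ways to complete the obstruction is at most
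\[ \binom{i\Delta}{j-i}(4L^2)^{j-i}\le\Big(\frac{2e\Delta}{L}\cdot4L^2\Big)^{j-i}\le(8eL\Delta)^j , \]
where we used $i/(j-i)\le2/L$. Finally, $2\cdot4^j(8eL\Delta)^j\le(200L\Delta)^j$.
\end{proof}

\begin{claim}
There is a labelling $f:V(G)\to E(\Gamma)$ such that
\begin{enumerate}
\item[\rm(F1)] vertices that are adjacent in $R$ have distinct labels;
\item[\rm(F2)] no vertex has $n$ neighbours in $R$ whose labels have a common vertex; and
\item[\rm(F3)] no restriction of $f$ is an obstruction.
\end{enumerate}
\end{claim}

\begin{proof}
Choose the labels independently and uniformly. We bound the sum in Lemma~\ref{lem:lll} for a fixed vertex. For (F1) there is one event for each edge of $R$, and the contribution is at most $4\Delta/m=o(1)$. For (F2) there is one event for each vertex of $\Gamma$ and each $n$-subset of a neighbourhood in $R$. By ($\Gamma$1) it has probability at most $(4/n)^n$, so the contribution is at most
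\[ 2n\Delta\binom{\Delta}{n-1}\Big(\frac8n\Big)^n\le2n\Delta\Big(\frac{8e\Delta}{n^2}\Big)^n=o(1). \]
For (F3) there is one event $f|_U=\phi$ for each obstruction. By Claim~\ref{cl:count} the contribution is at most $\sum_{j\ge1}(400L\Delta/m)^j\le\sum_{j\ge1}0.08^j<0.1$. Hence Lemma~\ref{lem:lll} applies.
\end{proof}

Colour $G$ according to such a labelling. Suppose that there is a blue $K_k$. Any two of its vertices either form an edge of $B$ and have intersecting labels, or form an edge of $R$ and have far labels. Two labels that meet a common third label are not far. So having intersecting labels is an equivalence relation on the clique. There are at least two classes, since $B$ is $K_k$-free, and fewer than $L$ classes by ($\Gamma$3). The labels in one class have a common vertex because $\Gamma$ is bipartite. Each class lies in the $R$-neighbourhood of any vertex from another class, so it has size less than $n$ by (F2). This gives $k<Ln$, a contradiction.

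Suppose now that there is a red $K_{k-3}$. By the colouring rule, $f$ satisfies (O2) and (O3) on its vertex set, and so its labels are distinct by (F1). They form a subgraph of $\Gamma$ with $k-3\ge8Ln$ edges, which has a subgraph of minimum degree at least $4L$. In the latter, keep exactly $4L$ edges at each vertex of the larger class. The resulting graph has average degree at least $4L$, and thus has a connected subgraph of minimum degree at least $2L$. This gives an obstruction, contrary to (F3).
\end{proof}

The last step of the following proof is the recolouring used in~\cite{szz}.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}\,(i)]
Let $c=c'/2$. It suffices to show that $G\to(K_k)_2$ implies $G\to(K_k+S_t)_2$. Suppose that $G\to(K_k)_2$ and that $G$ has a $(K_k+S_t)$-free colouring. We may assume that there is a red $K_k$, say on the set $A$. Then all red degrees in $G-A$ are less than $t$.

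If $G-A$ has no blue $K_k$, then let $Z=A$, and let $R$ and $B$ be the red and the blue subgraph of $G-Z$. If $G-A$ has a blue $K_k$ on a set $A'$, then let $Z=A\cup A'$. In this case all degrees in $G-Z$ are less than $2t$, and we take $R=G-Z$ and $B$ empty. In both cases Lemma~\ref{lem:recolour} gives a colouring of $G-Z$ with no red $K_{k-3}$ and no blue $K_k$.

Split $Z$ into three sets of size at most $k-1$. Colour the edges inside these sets blue and all other edges meeting $Z$ red. There is still no blue $K_k$, and a red clique has at most $(k-4)+3$ vertices. This contradicts $G\to(K_k)_2$.
\end{proof}

\section{Concluding remarks}

\noindent
{\bf The dependence on the number of colours.\\}
For fixed $q$ and large $k$, the ratio $s_q(K_k)/k^2$ is now known to lie between constant multiples of $q$ and of $q^2$. We have not determined its growth in $q$, and we have made no attempt to optimise the constant in Theorem~\ref{thm:main}.

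\begin{problem}
Does $s_q(K_k)/k^2$ converge as $k\to\infty$? If so, what is the order of the limit as a function of $q$?
\end{problem}

\medskip
\noindent
{\bf Pendant edges.\\}
For $q=2$ and $q=3$, adding a pendant edge has exactly the same effect as removing a colour, where $s_1(K_k)=k-1$.

\begin{question}
Is $s_q(K_k\cdot K_2)=s_{q-1}(K_k)$ for all $q\ge4$ and $k\ge3$?
\end{question}

\medskip
\noindent
{\bf Stars and paths.\\}
A factor of $(\log k)^3$ separates the two parts of Theorem~\ref{thm:equiv}. Part~(ii) also gives a quadratic upper bound for the path $P_t$ on $t$ vertices, which is the remaining case of~\cite[Question 5.5]{clr}. Our proof of part~(i) does not apply to paths, since $P_t$-free graphs can have arbitrarily large degrees.

\begin{question}
Is there a constant $c>0$ such that $K_k$ is Ramsey equivalent to both $K_k+S_t$ and $K_k+P_t$ whenever $t\le ck^2$?
\end{question}

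\begin{thebibliography}{99}

\bibitem{alon} N.~Alon, Hitting all maximum independent sets, arXiv:2103.05998, 2021.

\bibitem{as} N.~Alon and J.~H.~Spencer, {\em The Probabilistic Method}, third edition, Wiley, 2008.

\bibitem{amsv} Y.~Attwa, S.~Mattheus, T.~Szab\'o and J.~Verstraete, Improved bounds for the minimum degree of minimal multicolor Ramsey graphs, arXiv:2510.09068, 2025.

\bibitem{bbl} J.~Bamberg, A.~Bishnoi and T.~Lesgourgues, The minimum degree of minimal Ramsey graphs for cliques, {\em Bull. Lond. Math. Soc.} 54 (2022).

\bibitem{bl} T.~F.~Bloom and A.~Liebenau, Ramsey equivalence of $K_n$ and $K_n+K_{n-1}$, {\em Electron. J. Combin.} 25 (2018), P3.4.

\bibitem{bles} S.~Boyadzhiyska and T.~Lesgourgues, On the use of senders for asymmetric tuples of cliques in Ramsey theory, {\em J. Combin. Theory Ser. B} 169 (2024).

\bibitem{bel} S.~A.~Burr, P.~Erd\H{o}s and L.~Lov\'asz, On graphs of Ramsey type, {\em Ars Combin.} 1 (1976), 167--190.

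\bibitem{clr} D.~Clemens, A.~Liebenau and D.~Reding, On minimal Ramsey graphs and Ramsey equivalence in multiple colours, arXiv:1809.09232, 2018.

\bibitem{dkmtwz} G.~Dam\'asdi, B.~Keszegh, D.~Malec, C.~Tompkins, Z.~Wang and O.~Zamora, Saturation problems in the Ramsey theory of graphs, posets and point sets, {\em European J. Combin.} 95 (2021).

\bibitem{dr} A.~Dudek and V.~R\"odl, An almost quadratic bound on vertex Folkman numbers, {\em J. Combin. Theory Ser. B} 100 (2010), 132--140.

\bibitem{eh} P.~Erd\H{o}s and A.~Hajnal, On chromatic number of graphs and set-systems, {\em Acta Math. Acad. Sci. Hungar.} 17 (1966), 61--99.

\bibitem{fglps2014} J.~Fox, A.~Grinshpun, A.~Liebenau, Y.~Person and T.~Szab\'o, What is Ramsey-equivalent to a clique?, {\em J. Combin. Theory Ser. B} 109 (2014), 120--133.

\bibitem{fglps2016} J.~Fox, A.~Grinshpun, A.~Liebenau, Y.~Person and T.~Szab\'o, On the minimum degree of minimal Ramsey graphs for multiple colours, {\em J. Combin. Theory Ser. B} 120 (2016), 64--82.

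\bibitem{gw} H.~Guo and L.~Warnke, Packing nearly optimal Ramsey $R(3,t)$ graphs, {\em Combinatorica} 40 (2020), 63--103.

\bibitem{hrs} H.~H\`an, V.~R\"odl and T.~Szab\'o, Vertex Folkman numbers and the minimum degree of minimal Ramsey graphs, {\em SIAM J. Discrete Math.} 32 (2018), 826--838.

\bibitem{nr} J.~Ne\v{s}et\v{r}il and V.~R\"odl, The Ramsey property for graphs with forbidden complete subgraphs, {\em J. Combin. Theory Ser. B} 20 (1976), 243--249.

\bibitem{szz} T.~Szab\'o, P.~Zumstein and S.~Z\"urcher, On the minimum degree of minimal Ramsey graphs, {\em J. Graph Theory} 64 (2010), 150--164.

\bibitem{szonyi} T.~Sz\H{o}nyi, Around R\'edei's theorem, {\em Discrete Math.} 208/209 (1999), 557--575.

\bibitem{tran} T.~Tran, Two problems in graph Ramsey theory, {\em European J. Combin.} 104 (2022).

\end{thebibliography}

\end{document}
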